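\documentclass{svjour3}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{assumption}{Assumption}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Entropy Anomaly in Langevin-Kramers Dynamics with an Arbitrary Temperature Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Entropy Anomaly with an Arbitrary Temperature Field}
\institute{}
\maketitle

\begin{abstract}
We determine the small-mass behavior of the steady-state entropy production of Langevin-Kramers dynamics in a periodic temperature field $T$ that is only assumed to be measurable and bounded between positive constants. Matrix drag, a magnetic field and a bounded force are allowed. At mass $m$, the entropy production is bounded above and below by the Dirichlet energy of $T$ regularized at length $\sqrt m$, with a bounded contribution from the force in the upper bound. The entropy anomaly is finite if and only if $T\in H^1$, and is then given by the formula known for smooth fields. When $T$ has bounded variation, $\sqrt m$ times the entropy production converges to an integral over the jump set, with a strictly positive interfacial conductance. This proves, in every dimension and at every temperature ratio, the $m^{-1/2}$ law predicted by Der\'enyi and Astumian and by Hondou and Sekimoto for the B\"uttiker-Landauer motor. For scalar drag we also compute the exact divergence for every continuous $T\notin H^1$, and the conductance of a weak jump. The proofs rest on mass-uniform bounds for the steady state and on a Liouville theorem for the Kramers equation with measurable temperature.
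\end{abstract}

\section{Introduction}

A Brownian particle of mass $m$ in a medium of non-uniform temperature $T(q)$ obeys a Langevin-Kramers equation. With constant drag $\gamma$, no external force, and $k_B=1$, this is the stochastic differential equation (SDE)
\begin{align}
dq_t=v_t\,dt,\qquad m\,dv_t=-\gamma v_t\,dt+\sqrt{2\gamma T(q_t)}\,dW_t.
\end{align}
For regular coefficients, the position converges as $m\to0$ to an overdamped diffusion; see \cite{Nelson,HMVW}. The entropy production does not converge to that of the diffusion. The particle carries kinetic energy from hot regions to cold ones, and this heat current survives in the limit. Celani, Bo, Eichhorn and Aurell \cite{CBEA} computed the resulting \emph{entropy anomaly} by a formal expansion, and \cite{MEA} extended the computation to anisotropic particles. Birrell \cite{Birrell} proved the corresponding limit for the mean entropy produced in the environment, with matrix drag and a magnetic field, for temperatures of class $C^3$. More recently, Xie and Zhang \cite{XZ} obtained a small-mass approximation that is uniform in time and includes the steady states, for drag and noise coefficients of class $C^{1+\alpha}$.

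All of these works expand around a local Maxwellian, which requires the temperature to be regular on the scale $\sqrt m$ of the mean free path. That excludes the basic model of the subject, the motor of B\"uttiker \cite{Buttiker} and Landauer \cite{Landauer}, in which the particle moves between a hot and a cold bath and $T$ is discontinuous. Calculations that keep the velocity in local equilibrium predict that this motor can reach Carnot efficiency \cite{MS}. Der\'enyi and Astumian \cite{DA} argued that kinetic energy leaks across the discontinuity. Hondou and Sekimoto \cite{HS} found, by a formal boundary-layer scaling in one dimension, that the leak diverges like $m^{-1/2}$. Benjamin and Kawai \cite{BK} confirmed this numerically. To our knowledge the law has not been proved, nor has it been determined which temperature fields have a finite anomaly, or how the entropy production diverges for the others.

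We answer these questions for steady states in a periodic medium, with no regularity assumption on the temperature.

\subsection{Background and Previous Results}

Let $\TT=\R^n/\mathbb{Z}^n$, $n\geq1$. Functions on $\TT$ are identified with periodic functions on $\R^n$. We consider
\begin{align}\label{SDE}
dq_t=v_t\,dt,\qquad m\,dv_t=\left(-\tilde\gamma(q_t)v_t+F(q_t)\right)dt+\sqrt{2T(q_t)\gamma(q_t)}\,dW_t.
\end{align}
As in \cite{Birrell}, the symmetric part $\gamma$ of the matrix $\tilde\gamma$ is the drag and the antisymmetric part represents the magnetic field.

\begin{assumption}\label{assump}
$\tilde\gamma$ is smooth and $\gamma\geq\lambda I$ for some $\lambda>0$. The fields $T$ and $F$ are Borel measurable, with $0<\underline T\leq T\leq\overline T$ and $|F|\leq\overline F$.
\end{assumption}

This assumption is in force throughout. Positive constants $c,C,C_k,m_0$ depend only on $n,\tilde\gamma,\underline T,\overline T,\overline F$ and the indicated index. We write
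\[
\eps=\sqrt m,\qquad z=\eps v,\qquad \beta=1/T,\qquad \jz=(1+|z|^2)^{1/2},
\]
and $\|\cdot\|$ is the $L^2$ norm. The Maxwellian is $M_T(z)=(2\pi T)^{-n/2}e^{-|z|^2/2T}$, and $E_T$ is the average in $z$ with respect to it.

In the variables $(q,z)$, the stationary Kramers equation is
\begin{align}\label{kramers}
\eps z\cdot\nabla_qf+\eps F\cdot\nabla_zf=L^*f,\qquad L=T\gamma:\nabla_z^2-\tilde\gamma z\cdot\nabla_z,
\end{align}
where $L^*f=\nabla_z\cdot(T\gamma\nabla_zf+\tilde\gamma zf)$. Solutions of such equations are always understood in the sense of distributions, with $f,\nabla_zf\in L^2_{loc}$. A \emph{steady state} is a solution that is a probability density on $\TT\times\R^n$ with all moments finite. There is exactly one, denoted $f_m$ (Lemma \ref{lem:exist}). For smooth coefficients it is the invariant density of \req{SDE}, and in general it is the limit of the invariant densities for mollified $T$ and $F$.

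We will use the moments
\begin{align}\label{moments}
&\rho_m=\int f_m\,dz,\qquad p_m=T\rho_m,\qquad j=\int zf_m\,dz,\\
&A=\int(z\cdot\gamma z-T\Tr\gamma)f_m\,dz,\qquad B=\frac12\int|z|^2zf_m\,dz.\notag
\end{align}
Here $p_m$ is the pressure, $j/\eps$ the particle current, $B/\eps$ the current of kinetic energy, and $A/m$ the heat given to the medium per unit time and volume. The \emph{entropy production rate} is given by Clausius' formula,
\begin{align}\label{S_def}
\cS_m=\frac1m\int_\TT\beta A\,dq.
\end{align}
Since the entropy of the particle is constant in a steady state, this is both the environmental and the total entropy production \cite{LS}. No derivative of $T$ appears in it.

The overdamped steady state has density $\beta p$, where the pressure $p$ solves
\begin{align}\label{p_eq}
\nabla\cdot\left(\tilde\gamma^{-1}(\nabla p-\beta Fp)\right)=0,\qquad\int_\TT\beta p\,dq=1.
\end{align}
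For smooth coefficients, the limit found in \cite{CBEA,MEA,Birrell} has the stationary form
\begin{align}\label{S0}
\cS_0=\int_\TT p\,a\cdot\tilde\gamma^{-1}a\,dq+\int_\TT p\,\nabla\ln T\cdot K\nabla\ln T\,dq,
\end{align}
where $a=\beta F-\nabla\ln p$ and
\begin{align}\label{K_def}
K=\int_0^\infty\left(\frac12\Tr[e^{-t\tilde\gamma^T}e^{-t\tilde\gamma}]\,e^{-t\tilde\gamma}+e^{-t\tilde\gamma}e^{-t\tilde\gamma^T}e^{-t\tilde\gamma}\right)dt.
\end{align}
The first term of \req{S0} is the overdamped entropy production and the second is the anomaly. For scalar drag and no magnetic field, $K=(n+2)/(6\gamma)$.

\subsection{Summary of Results}

The quantity that governs the problem is the regularized Dirichlet energy
\begin{align}\label{E_def}
\cE_m(T)=\min_{b\in H^1(\TT)}\left(\|\nabla b\|^2+\frac1m\|T-b\|^2\right).
\end{align}
We prove four results.
\begin{enumerate}
\item \emph{Arbitrary temperature} (Theorem \ref{thm:bounds}). For all $m\leq m_0$,
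\[
c\,\cE_m(T)\leq\cS_m\leq C\left(\cE_m(T)+\|F\|^2\right).
\]
\item \emph{Finite anomaly} (Theorem \ref{thm:H1}). If $T\in H^1$ then $\cS_m\to\cS_0$. Otherwise $\cS_m\to\infty$.
\item \emph{Jumps} (Theorem \ref{thm:BV}). If $T$ has bounded variation, with jump set $J_T$, normal $\nu$ and traces $T^\pm$, then
\[
\lim_{m\to0}\sqrt m\,\cS_m=\int_{J_T}p\;h(\tilde\gamma,\nu,T^+,T^-)\,\frac{(T^+-T^-)^2}{T^+T^-}\,d\mathcal H^{n-1}.
\]
The conductance $h$ is defined by a planar kinetic problem and is strictly positive. It follows that a two-bath motor has efficiency $O(\sqrt m)$, whatever the shape of the baths. Corollary \ref{cor:motor} gives the coefficient.
\item \emph{Scalar drag} (Theorem \ref{thm:scalar}). For every continuous $T\notin H^1$ we find an explicit asymptotic equivalent of $\cS_m$. We also compute $h$ in the limit of a weak jump.
\end{enumerate}
Unlike \cite{Birrell}, we do not treat time-dependent coefficients or transients, and we give no convergence rates.

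Near a jump, $f_m$ stays a finite distance from every Maxwellian. The main technical step is to identify what replaces local equilibrium. Theorem \ref{thm:structure} shows that each measurable temperature field on $\R^n$ carries exactly one microscopic steady state of unit pressure, and that these states describe $f_m$ on the scale $\sqrt m$.

Several ingredients come from elsewhere. We use the De Giorgi theory for kinetic equations \cite{GIMV,GM}, perturbed test functions \cite{PS}, and the shifted position $x+\tilde\gamma^{-1}z$, which is classical in the small-mass limit \cite{Nelson}. Combining blow-up with a rigidity statement for the limit is in the spirit of the compactness method in homogenization \cite{AL}. The planar problem defining $h$ was written down for $n=1$ in \cite{HS}. It is a two-temperature relative of the Milne problem for an absorbing wall \cite{MW}.

\section{Steady States on the Scale of the Mean Free Path}

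Zooming in on a point by $q\to q+\eps x$ freezes the drag and removes the force, but it need not simplify the temperature. This leads to the following cell problem. Let $\Gamma$ be a constant matrix with positive definite symmetric part $\Gamma_s$, and let $\tau:\R^n\to[\underline T,\overline T]$ be measurable. Consider
\begin{align}\label{cell}
z\cdot\nabla_xg=\nabla_z\cdot\left(\tau(x)\Gamma_s\nabla_zg+\Gamma zg\right)\qquad\text{on }\R^n\times\R^n.
\end{align}
Call a solution \emph{admissible} if $\jz^kg$ is bounded for every $k$. Let $\Pi_r(x)=c_nr(r^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, normalized to have integral one.

\begin{theorem}\label{thm:structure}
\begin{enumerate}[(a)]
\item For $m\leq m_0$ and every $k$, we have $0<f_m\leq C_k\jz^{-k}$ and $\rho_m\geq c$.
\item The admissible solutions of \req{cell} form a one-dimensional space. It is spanned by a continuous positive function $G_{\Gamma,\tau}$, which can be normalized by
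\[
\lim_{R\to\infty}\int\Pi_R(x)\tau(x)G_{\Gamma,\tau}(x,z)\,dx\,dz=1.
\]
\item Fix $T$ and $F$. Then \req{p_eq} has a unique positive solution $p\in H^1\cap C(\TT)$, and $\rho_m\to\beta p$ weak-$*$ in $L^\infty$. If $q\in\TT$ and $T(q+\eps\,\cdot)\to\tau$ weak-$*$ along a sequence $m\to0$, then along that sequence
\[
f_m(q+\eps x,z)\to p(q)\,G_{\tilde\gamma(q),\tau}(x,z)\qquad\text{locally uniformly.}
\]
\end{enumerate}
\end{theorem}

For constant $\tau$ we have $G_{\Gamma,\tau}=M_\tau/\tau$, which is ordinary local equilibrium. The theorem is proved in Appendices \ref{app:bounds} and \ref{app:cell}, independently of the sections below. From now on $m\leq m_0\leq1$.

\section{Entropy Production for an Arbitrary Temperature Field}

\subsection{Balance Laws}

Testing \req{kramers} with a polynomial $P(z)$ gives, in the sense of distributions on $\TT$,
\begin{align}\label{moment_eq}
\eps\nabla\cdot\int zPf_m\,dz=\int(LP)f_m\,dz+\eps F\cdot\int(\nabla P)f_m\,dz.
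\end{align}
The choices $P=1$ and $P=|z|^2/2$ give
\begin{align}\label{conservation}
\nabla\cdot j=0,\qquad\eps\nabla\cdot B=-A+\eps F\cdot j.
\end{align}
The moments are bounded by Theorem \ref{thm:structure}(a). Hence, for every $b\in H^1(\TT)$,
\begin{align}\label{S_split}
\cS_m=\frac1{\eps^2}\int(\beta-b)A\,dq+\frac1\eps\int\left(\nabla b\cdot B+bF\cdot j\right)dq.
\end{align}

Let $f^\perp=f_m-\rho_mM_T$ be the deviation from local equilibrium. Note that $A$, $B$ and $j$ are moments of $f^\perp$.

\begin{lemma}\label{lem:entropy}
We have $\cS_m\geq0$, and $\|\jz^kf^\perp\|\leq C_k\,\eps\,\cS_m^{1/2}$ for every $k$.
\end{lemma}
\begin{proof}
Write $f=f_m$. Apply the chain rule, \req{chain}, with $\Phi(f)=(f+\delta)\ln(1+f/\delta)-f$, and integrate over $\TT\times\R^n$. The rapid decay of $f$ allows the cutoff in $z$ to be removed, and we obtain
\[
\int\frac{T\nabla_zf\cdot\gamma\nabla_zf}{f+\delta}=\int(\Tr\gamma)\left(f-\delta\ln(1+f/\delta)\right).
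\]
Letting $\delta\to0$ gives $\int T\nabla_zf\cdot\gamma\nabla_zf/f=\int(\Tr\gamma)f$. Set $J=\nabla_zf+\beta zf$. Expanding the square and integrating the cross term by parts gives the familiar identity \cite{LS}
\[
\int\frac{T\,J\cdot\gamma J}{f}\,dq\,dz=\int\beta A\,dq=\eps^2\cS_m.
\]
For fixed $q$, let $s=\int\sqrt{fM_T}\,dz\leq\sqrt{\rho_m}$. The Gaussian Poincar\'e inequality for $\sqrt{f/M_T}$ yields
\[
\int\left(\sqrt f-\sqrt{\rho_mM_T}\right)^2dz\leq2(\rho_m-s^2)\leq\frac T2\int\frac{|J|^2}f\,dz.
\]
Since $\jz^k(\sqrt f+\sqrt{\rho_mM_T})\leq C_k$, integration over $q$ finishes the proof. \qed
\end{proof}

\subsection{Two-Sided Bound}

Let $\eta$ be the kernel of $(1-\Delta)^{-1}$ on $\R^n$. It is a positive radial probability density, and $\eta,\nabla\eta$ are integrable with exponential decay. For a kernel $k$ write $k_\eps=\eps^{-n}k(\cdot/\eps)$. We index Fourier coefficients by the scaled frequency $\kappa\in2\pi\eps\mathbb Z^n$, so that $\eps\nabla$ becomes $i\kappa$. The minimum defining $\cE_m(u)$ is attained at $b=\eta_\eps*u$, and
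\begin{align}\label{E_forms}
\cE_m(u)=\frac1{\eps^2}\sum_\kappa\frac{|\kappa|^2}{1+|\kappa|^2}|\hat u(\kappa)|^2=\frac1{2\eps^2}\int\eta_\eps(y)\|u(\cdot+y)-u\|^2dy.
\end{align}
The last expression is a functional of Bourgain-Brezis-Mironescu type \cite{BBM}. It shows that $\cE_m(\beta)\leq C\cE_m(T)$. The Fourier expression shows that, as $m\to0$, $\eps^2\cE_m(u)\to0$ and $\cE_m(u)$ increases to $\|\nabla u\|^2\in[0,\infty]$. It also gives $\|u(\cdot+y)-u\|\leq C(\eps+|y|)\cE_m(u)^{1/2}$. Therefore, for $k=\eta$ or $k=\nabla\eta$,
\begin{align}\label{commutator}
\|k_\eps*(\phi T)-T\,k_\eps*\phi\|\leq C\eps\|\phi\|_\infty\,\cE_m(T)^{1/2}.
\end{align}

\begin{theorem}\label{thm:bounds}
There are $c,C,m_0>0$ such that, for all $T$ and $F$ satisfying Assumption \ref{assump} and all $m\leq m_0$,
\begin{align}
c\,\cE_m(T)\leq\cS_m\leq C\left(\cE_m(T)+\|F\|^2\right).
\end{align}
\end{theorem}
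\begin{proof}
Take $b=\eta_\eps*\beta$ in \req{S_split}. By Lemma \ref{lem:entropy},
\[
\cS_m\leq C\left(\cE_m(\beta)^{1/2}+\|F\|\right)\cS_m^{1/2},
\]
which proves the upper bound.

For the lower bound we recover $T$ as the ratio of $\vartheta_2=\rho_mT^2$ to $\vartheta_1=\rho_mT$. Use \req{moment_eq} with $P=z_i$ and with $P=z_i|z|^2/(n+2)$, and substitute $f_m=\rho_mM_T+f^\perp$. In both cases $LP$ is odd, so only $f^\perp$ contributes to $\int(LP)f_m\,dz$. We find, for $l=1,2$,
\[
\nabla\vartheta_l=F\rho_mT^{l-1}+X_l+\eps\nabla\cdot Y_l,\qquad\|X_l\|+\|Y_l\|\leq C\cS_m^{1/2}.
\]
Let $\bar\vartheta_l=\eta_\eps*\vartheta_l$, so that $\vartheta_l-\bar\vartheta_l=-\eps^2\Delta\bar\vartheta_l$. The multipliers $|\kappa|^d/(1+|\kappa|^2)$, $d=0,1,2$, are bounded. Hence, with errors measured in $L^2$,
\begin{align}\label{theta_eqs}
\nabla\bar\vartheta_l&=\eta_\eps*(F\rho_mT^{l-1})+O(\cS_m^{1/2}),\\
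\vartheta_l-\bar\vartheta_l&=-\eps\sum_i(\partial_i\eta)_\eps*(F_i\rho_mT^{l-1})+O(\eps\cS_m^{1/2}).\notag
\end{align}
Put $D=\cS_m^{1/2}+\eps\cE_m(T)^{1/2}$. Subtract $T$ times the equations for $l=1$ from those for $l=2$, and use $\vartheta_2=T\vartheta_1$ and \req{commutator}. This gives
\[
\|\nabla\bar\vartheta_2-T\nabla\bar\vartheta_1\|\leq CD,\qquad\|\bar\vartheta_2-T\bar\vartheta_1\|\leq C\eps D.
\]
By Theorem \ref{thm:structure}(a), $\bar\vartheta_1\geq c$. So $b=\bar\vartheta_2/\bar\vartheta_1$, which takes values in $[\underline T,\overline T]$, satisfies $\|b-T\|\leq C\eps D$. Moreover
\[
\bar\vartheta_1\nabla b=\left(\nabla\bar\vartheta_2-T\nabla\bar\vartheta_1\right)+(T-b)\nabla\bar\vartheta_1.
\]
By \req{theta_eqs}, $\nabla\bar\vartheta_1$ is a bounded function plus $O(\cS_m^{1/2})$, and so $\|\nabla b\|\leq CD$. Using $b$ in \req{E_def}, we conclude that $\cE_m(T)\leq C\cS_m+C\eps^2\cE_m(T)$. The last term is absorbed after decreasing $m_0$. \qed
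\end{proof}

The force does not appear in the lower bound, so no choice of $F$ with $|F|\leq\overline F$ can suppress this dissipation. As an example, suppose the Fourier coefficient of $T$ at $k\in\mathbb Z^n\setminus\{0\}$ has size comparable to $|k|^{-n/2-\alpha}$, with $0<\alpha<1$. Then $\cS_m$ is comparable to $m^{\alpha-1}$, so every divergence exponent between $0$ and $1$ occurs.

We record two consequences for later use. The first follows from \req{theta_eqs} with $l=1$. The second holds for fixed $T,F$ and follows from Lemma \ref{lem:entropy} and $\eps^2\cE_m(T)\to0$:
\begin{align}\label{consequences}
\cE_m(p_m)\leq C(1+\cS_m),\qquad\lim_{m\to0}\|\jz^kf^\perp\|=0.
\end{align}

\section{Entropy Anomaly under Minimal Regularity}

\begin{theorem}\label{thm:H1}
If $T\notin H^1(\TT)$ then $\cS_m\to\infty$ as $m\to0$. If $T\in H^1(\TT)$ then $\cS_m$ converges to the quantity $\cS_0$ of \req{S0}, and the anomaly is strictly positive unless $T$ is a.e.\ constant.
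\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:bounds}. Let $T\in H^1$, so that $\cS_m$ is bounded, and put $\rho=\beta p\in H^1\cap L^\infty$.

Let $\mathcal P$ be the space of odd polynomials in $z$ of degree at most three. For each $q$, the operator $L$ maps $\mathcal P$ to itself. It is invertible there, since it is triangular with respect to degree and its eigenvalues are sums of one or three eigenvalues of $-\tilde\gamma(q)$.

For $P\in\mathcal P$ let $N_m(P)=\eps^{-1}\int Pf_m\,dz$. By Lemma \ref{lem:entropy} this is bounded in $L^2(\TT)$. Along a subsequence it converges weakly, for all $P$, to some $N(P)$. Extend $N_m$ and $N$ linearly to polynomials with $q$-dependent coefficients. Divide \req{moment_eq} by $\eps$ and let $m\to0$, using $f^\perp\to0$ and Theorem \ref{thm:structure}(c). For a.e.\ $q$ and all $P\in\mathcal P$ we obtain
\[
N(LP)=\int P\,(z\cdot\nabla_q+F\cdot\nabla_z)(\rho M_T)\,dz=-\rho E_T[\Xi P],
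\]
where
\[
\Xi=a\cdot z+\Xi_3,\qquad\Xi_3=\tfrac12\left(|z|^2-(n+2)T\right)z\cdot\nabla\beta.
\]
Thus $N(P)=\rho E_T[\Xi(-L)^{-1}P]$, independently of the subsequence.

Now take $b=\beta$ in \req{S_split}. The polynomial $\frac12|z|^2z\cdot\nabla\beta+\beta F\cdot z$ differs from $\Xi$ by $z\cdot\nabla(\ln p+\frac{n+2}2\ln\beta)$, and $\nabla\cdot j=0$. Since the coefficients of $\Xi$ are in $L^2$,
\[
\cS_m=\int N_m(\Xi)\,dq\longrightarrow\int\rho\,E_T[\Xi(-L)^{-1}\Xi]\,dq.
\]

To evaluate the integrand, fix $q$ and let $z_t$ be the stationary Gaussian process generated by $L$. Its covariance is $E[z_tz_0^T]=Te^{-t\tilde\gamma}$, and
\[
E_T[\Xi(-L)^{-1}\Xi]=\int_0^\infty E[\Xi(z_t)\Xi(z_0)]\,dt.
\]
The two terms of $\Xi$ are Wick polynomials of degrees one and three, so there are no cross terms. Wick's formula gives $Ta\cdot\tilde\gamma^{-1}a+T^3\nabla\beta\cdot K\nabla\beta$. Of the six pairings in degree three, two produce the first term of \req{K_def} and four produce the second. This proves \req{S0}.

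Finally, with $\chi=(-L)^{-1}\Xi_3$ we have $T^3\nabla\beta\cdot K\nabla\beta=TE_T[\nabla_z\chi\cdot\gamma\nabla_z\chi]$, which is positive wherever $\nabla\beta\neq0$. \qed
\end{proof}

\section{Temperature Jumps}

\subsection{The Surface Anomaly}

Let $\nu$ be a unit vector and $T^+\neq T^-$. Let $\tau=T^\pm$ on $\{\pm x\cdot\nu>0\}$. By the uniqueness in Theorem \ref{thm:structure}(b), $G_{\Gamma,\tau}$ depends on $x$ only through $x\cdot\nu$. Define the \emph{interfacial conductance} by
\begin{align}\label{h_def}
h(\Gamma,\nu,T^+,T^-)=\frac1{T^--T^+}\int\frac{|z|^2}2\,(z\cdot\nu)\,G_{\Gamma,\tau}(0,z)\,dz.
\end{align}

We use the structure theorem for functions of bounded variation \cite[Lemma 3.76, Theorems 3.77 and 3.78]{AFP}, applied to $\beta$. At $|D\beta|$-a.e.\ point $q$, the functions $T(q+\eps\,\cdot)$ converge in $L^1_{loc}$. The limit is a constant if $q\notin J_T$. If $q\in J_T$, it is a step as above, with data $\nu(q),T^\pm(q)$. The restriction of $D\beta$ to $J_T$ is $(1/T^+-1/T^-)\nu\,d\mathcal H^{n-1}$.

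\begin{theorem}\label{thm:BV}
The conductance $h$ is strictly positive. Let $T\in BV(\TT)$. At each $q\in J_T$, the current of kinetic energy through the interface is
\begin{align}\label{HS_law}
\frac{B(q)\cdot\nu}{\eps}=\frac{p(q)\,h(\tilde\gamma(q),\nu,T^+,T^-)\,(T^--T^+)+o(1)}{\sqrt m}.
\end{align}
Furthermore,
\begin{align}\label{surface}
\lim_{m\to0}\sqrt m\,\cS_m=\int_{J_T}p\;h(\tilde\gamma,\nu,T^+,T^-)\,\frac{(T^+-T^-)^2}{T^+T^-}\,d\mathcal H^{n-1}.
\end{align}
\end{theorem}
\begin{proof}
\req{HS_law} follows from parts (a) and (c) of Theorem \ref{thm:structure}.

Take $b=\eta_\eps*\beta$ in \req{S_split}. Then
\[
\nabla b=\eta_\eps*D\beta,\qquad\beta-b=-\eps\sum_i(\partial_i\eta)_\eps*D_i\beta.
\]
Also $\|j\|\to0$ by \req{consequences}. By Fubini's theorem,
\begin{align*}
\eps\cS_m&=\int_\TT Y_m\cdot dD\beta+o(1),\\
Y_m(q)&=\int\left(\eta(x)B(q+\eps x)-\nabla\eta(x)A(q+\eps x)\right)dx.
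\end{align*}
The functions $Y_m$ are uniformly bounded. Suppose $T(q+\eps\,\cdot)\to\tau$ in $L^1_{loc}$. Theorem \ref{thm:structure} then gives
\[
Y_m(q)\to Y(q)=p(q)\int\left(\eta B_G-\nabla\eta\,A_G\right)dx,
\]
where $A_G,B_G$ are the moments (\ref{moments}) of $G_{\tilde\gamma(q),\tau}$, formed with $\gamma(q)$ and $\tau$.

If $\tau$ is constant then $A_G=B_G=0$. If $\tau$ is a step then these moments depend only on $s=x\cdot\nu$. Testing \req{cell} with $|z|^2/2$ shows that $B_\nu=B_G\cdot\nu$ satisfies $B_\nu'=-A_G$. The marginal of $\eta$ in the variable $s$ is $\zeta(s)=e^{-|s|}/2$, and $\zeta-\zeta''=\delta_0$. Therefore
\[
Y(q)\cdot\nu=p(q)\int\left(\zeta B_\nu+\zeta'B_\nu'\right)ds=p(q)B_\nu(0)=p(q)\,h\,(T^--T^+).
\]
Dominated convergence with respect to $|D\beta|$ proves \req{surface}.

It remains to show that $h>0$. After a rotation we may assume $\nu=e_1$. Take $\tilde\gamma\equiv\Gamma$, $F=0$, and the slab profile
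\begin{align}\label{slab}
T=T^+\ \text{ for }0<q^1\leq\tfrac12,\qquad T=T^-\ \text{ for }\tfrac12<q^1\leq1.
\end{align}
Then $p$ is constant. The reflection $(x,z)\to(-x,-z)$ in \req{cell} shows that $h$ is even in $\nu$, so the two interfaces contribute equally to \req{surface}. By \req{E_forms}, $\eps\cE_m(T)\to(T^+-T^-)^2$. The lower bound of Theorem \ref{thm:bounds} now forces $h>0$. \qed
\end{proof}

\subsection{The B\"uttiker-Landauer Motor}

Let $T=T_h$ on a Borel set $\Omega\subset\TT$ with $0<|\Omega|<1$, and $T=T_c<T_h$ elsewhere. Let $F=-\nabla V+\tilde F$, where $V$ is a Lipschitz periodic potential and $\tilde F$ is a constant load. The power output and the rate at which heat is drawn from the hot bath are
\[
\dot W_m=-\frac1\eps\int_\TT\tilde F\cdot j\,dq,\qquad\dot Q_m=-\frac1m\int_\Omega A\,dq.
\]
The power of the overdamped motor is $\dot W_0=-\int\tilde F\cdot\tilde\gamma^{-1}(\beta Fp-\nabla p)\,dq$.

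\begin{corollary}\label{cor:motor}
As $m\to0$, $\dot W_m\to\dot W_0$. If $\Omega$ has finite perimeter, with reduced boundary $\partial^*\Omega$, then the efficiency satisfies
\begin{align}
\lim_{m\to0}\frac1{\sqrt m}\,\frac{\dot W_m}{\dot Q_m}=\frac{\dot W_0}{(T_h-T_c)\int_{\partial^*\Omega}p\;h(\tilde\gamma,\nu,T_c,T_h)\,d\mathcal H^{n-1}}.
\end{align}
If $\Omega$ has infinite perimeter then this limit is zero.
\end{corollary}
\begin{proof}
Test \req{kramers} with $e\cdot z$, where $e=\tilde\gamma^{-T}\tilde F$. By \req{consequences} and Theorem \ref{thm:structure}(c),
\[
\dot W_m=-\int\left(z\cdot\nabla_q(e\cdot z)+F\cdot e\right)f_m\longrightarrow-\int\left(p\nabla\cdot e+\beta pF\cdot e\right)dq=\dot W_0.
\]
\req{conservation} gives $m^{-1}\int A\,dq=-\dot W_m$, and hence
\[
\cS_m=\left(\frac1{T_c}-\frac1{T_h}\right)\dot Q_m-\frac{\dot W_m}{T_c}.
\]
The case of finite perimeter now follows from \req{surface}.

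In the other case it suffices to show that $\eps\cE_m(1_\Omega)\to\infty$. Let $\phi$ be a smooth compactly supported mollifier, so that $|\nabla\phi|\leq C\eta$. For differences of indicator functions the $L^1$ norm equals the squared $L^2$ norm. Hence \req{E_forms} gives $\|\nabla(\phi_\eps*1_\Omega)\|_{L^1}\leq C\eps\cE_m(1_\Omega)$. If the right side were bounded along a sequence, $\Omega$ would have finite perimeter. \qed
\end{proof}

\section{Scalar Drag Case}

In this section $\tilde\gamma=\gamma(q)I$. For $0<u<1$ define
\[
\ell(u)=-\ln(1-u)-u,\qquad\omega(u)=u\left(n-(n-1)u\right),
\]
and set
\begin{align}\label{Q_def}
\cQ_m=\int_0^1\omega(u)\int_\TT\frac{p(q)}{\gamma(q)T(q)^2}\left|(\nabla e^{t\Delta}T)(q)\right|^2\bigg|_{t=\frac{mT(q)\ell(u)}{2\gamma(q)^2}}dq\,du.
\end{align}
Since $\int_0^1\omega\,du=(n+2)/6$, this is the anomaly of \cite{CBEA} with the gradient of $T$ smoothed over the local mean free path.

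\begin{theorem}\label{thm:scalar}
\begin{enumerate}[(a)]
\item If $T$ is continuous and $T\notin H^1$, then $\cS_m/\cQ_m\to1$ as $m\to0$.
\item As $T^\pm\to T_0>0$, we have $h(\gamma I,\nu,T^+,T^-)\to\alpha_n/\sqrt{T_0}$, where
\begin{align}
\alpha_n=\int_0^1\frac{\omega(u)}{\sqrt{4\pi\ell(u)}}\,du.
\end{align}
\end{enumerate}
\end{theorem}

Numerically, $\alpha_1\approx0.31$. Both parts follow from one linearization result. Let $\osc T=\lim_{r\to0}\sup_{|q-q'|\leq r}|T(q)-T(q')|$.

\begin{proposition}\label{prop:linear}
For every small $\delta>0$ there is $\delta'>0$ such that, if $T\notin H^1$ and $\osc T<\delta'$, then
\[
\limsup_{m\to0}\frac{|\cS_m-\cQ_m|}{\cE_m(T)}\leq C\sqrt\delta.
\]
\end{proposition}
\begin{proof}
Write $\cE=\cE_m(T)$. Then $\cE\to\infty$, and $\cS_m+\cE_m(p_m)\leq C\cE$ for small $m$. Terms $O(1)$ and $o(1)$ below may depend on $T$ and $\delta$, but $C$ does not.

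\emph{Step 1: Localization.} We can choose $\delta'<\delta/2$ so that $\osc T<\delta'$ implies $\limsup_{m\to0}\sup|p_m-p|<\delta/2$. Suppose not. Then there are data $T_l,F_l$ with $\osc T_l\to0$, arbitrarily small masses $m_l$, and points $q_l$ at which $|p_{m_l}-p|\geq\delta/4$. If the $m_l$ are small enough then, along a subsequence, $T_l(q_l+\eps_l\,\cdot)$ converges locally uniformly to a constant. We may also arrange that $\sup|\tilde p_{m_l}-p|\to0$, by Lemma \ref{lem:limit}. Lemma \ref{lem:blowup} then gives $(p_{m_l}-p)(q_l)\to0$, a contradiction.

We can therefore find finitely many smooth functions $\phi_i$, compactly supported in balls $U_i$, with $\sum_i\phi_i^2=1$ and with the following property. If $T_i,\gamma_i,p_i$ are the values of $T,\gamma,p$ at the center of $U_i$, then for small $m$
\[
|T-T_i|,\ |\gamma-\gamma_i|,\ |p-p_i|,\ |p_m-p_i|\leq\delta\qquad\text{on }U_i.
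\]
Suppose the $u_i$ are uniformly bounded functions, possibly with values in a Hilbert space, and that $|u_i(q)-u_i(q')|\leq s|u(q)-u(q')|$ for $q,q'\in U_i$. The last expression in \req{E_forms} and the exponential decay of $\eta$ give
\begin{align}\label{localize}
\sum_i\cE_m(\phi_iu_i)\leq2s^2\cE_m(u)+O(1).
\end{align}
Put $\theta_i=\phi_i(T-T_i)$ and $\mu=\min(|\kappa|,1)$. By \req{localize}, $\sum_{i,\kappa}\mu^2|\hat\theta_i|^2\leq C\eps^2\cE$ for small $m$. Call a family $r_i(\kappa)$ \emph{negligible} if
\[
\sum_{i,\kappa}|r_i(\kappa)|^2\leq(C\delta^2+o(1))\,\eps^2\cE.
\]

\emph{Step 2: The frozen equation.} Let $L_i=\gamma_i(T_i\Delta_z-z\cdot\nabla_z)$ and $w_i=\frac12(|z|^2-(n+2)T_i)$. Taylor expansion of $\rho_mM_T=p_mM_T/T$ in the variables $(p_m,T)$ gives
\[
\rho_mM_T=\frac{p_m}{T_i}M_{T_i}+\frac{p_i}{T_i^3}(T-T_i)w_iM_{T_i}+R_i.
\]
The remainder $R_i$ is even in $z$. On $U_i$ it is a $C\delta$-Lipschitz function of $(p_m,T)$ with values in any fixed polynomially weighted $L^2(dz)$ space. By \req{localize}, $\mu\,\widehat{\phi_iR_i}$ is negligible in that norm.

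Since $L^*M_T=0$, \req{kramers} implies
\begin{align}\label{frozen}
\eps z\cdot\nabla_q(\phi_if_m)-L_i^*(\phi_if^\perp)={}&(L^*-L_i^*)(\phi_if^\perp)\\
&+\eps(z\cdot\nabla\phi_i)f_m-\eps\phi_iF\cdot\nabla_zf_m.\notag
\end{align}
For $\kappa\neq0$ put $\xi=\kappa\sqrt{T_i}/\gamma_i$ and $\chi(z)=T_i\chi_\xi(z/\sqrt{T_i})$, with $\chi_\xi$ and $\Psi$ from Lemma \ref{lem:resolvent}. Then
\begin{align*}
&(i\kappa\cdot z-L_i)\chi=w_i\,\kappa\cdot z,&&|\nabla^d\chi|\leq C\mu\jz^3\quad(d\leq2),\\
&E_{T_i}[\chi\,\kappa\cdot z]=0,&&E_{T_i}[\chi\,w_i\,\kappa\cdot z]=\gamma_iT_i^2\Psi(\xi).
\end{align*}
Take the $\kappa$-th Fourier coefficient of \req{frozen} and integrate it against $\chi$.

After moving the $z$-derivatives onto $\chi$, the right side is $\mu$ times a negligible family. This follows from Plancherel's theorem and Lemma \ref{lem:entropy}, because the coefficients of $L-L_i$ are $O(\delta)$ on $U_i$.

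The term $\int i\kappa\cdot z\,\chi\,\widehat{\phi_iR_i}\,dz$ on the left has the same form. For $|\kappa|\leq1$ this is because $|\kappa\cdot z\,\chi|\leq C\mu^2\jz^4$. For $|\kappa|>1$, write $i\kappa\cdot z\,\chi=L_i\chi+w_i\,\kappa\cdot z$ and note that the last term is odd in $z$.

Set $B_i=\int w_izf^\perp dz=B-\frac{n+2}2T_i\,j$. We have shown that
\begin{align}\label{B_hat}
i\kappa\cdot\widehat{\phi_iB_i}=\frac{p_i\gamma_i}{T_i}\Psi(\xi)\hat\theta_i+\mu\,r_i,\qquad r_i\text{ negligible}.
\end{align}

\emph{Step 3: The entropy production.} By \req{conservation}, $A=-\eps\nabla\cdot B_i+\eps F\cdot j$. Lemma \ref{lem:entropy} gives $\|B_i\|+\|j\|\leq C\eps\cE^{1/2}$, and so
\[
\eps^2\cS_m=\sum_i\int\phi_i^2\beta A\,dq=-\sum_i\int\phi_i\beta\;\eps\nabla\cdot(\phi_iB_i)\,dq+o(\eps^2\cE).
\]
By \req{localize}, $\mu(\widehat{\phi_i\beta}+T_i^{-2}\hat\theta_i)$ is negligible. Also $\Psi(\xi)\leq C\mu^2$. We insert \req{B_hat}, and apply the Cauchy-Schwarz inequality and the formula for $\Psi$. Up to an error of at most $(C\delta+o(1))\cE$, we find that $\cS_m$ equals
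\begin{align}\label{frozen_Q}
\frac1{\eps^2}\sum_{i,\kappa}\frac{p_i\gamma_i}{T_i^3}\Psi(\xi)|\hat\theta_i|^2=\sum_i\frac{p_i}{\gamma_iT_i^2}\int_0^1\omega(u)\|\nabla e^{t_i\Delta}\theta_i\|^2du,
\end{align}
where $t_i=mT_i\ell(u)/(2\gamma_i^2)$.

\emph{Step 4: Unfreezing the coefficients.} All the times in \req{Q_def} and \req{frozen_Q} lie in an interval $I_u=[2c_1m\ell(u),c_2m\ell(u)]$. The bound $\Psi(\xi)\leq n\min(|\xi|^2,1)$ gives
\[
\int_0^1\omega(u)\|\nabla e^{c_1m\ell(u)\Delta}T\|^2du\leq C\cE.
\]
If $g_t$ is the heat kernel, then $\int|y||\nabla g_t(y)|dy$ does not depend on $t$. Hence $\|\nabla e^{t\Delta}\theta_i-\phi_i\nabla e^{t\Delta}T\|=O(1)$, uniformly in $t$.

For $q\in U_i$, the time $t$ in \req{Q_def} satisfies $|\ln(t/t_i)|\leq C\delta$. Therefore
\[
|\nabla e^{t\Delta}T-\nabla e^{t_i\Delta}T|^2(q)\leq C\delta\int_{I_u}|s\Delta\nabla e^{s\Delta}T|^2(q)\,\frac{ds}s.
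\]
The right side does not depend on $i$, and its integral over $\TT$ is at most $C\delta\|\nabla e^{c_1m\ell(u)\Delta}T\|^2$. The expression (\ref{frozen_Q}) is at most $C\cE$, and $\sum_i\phi_i^2=1$. It follows that (\ref{frozen_Q}) differs from $\cQ_m$ by at most $(C\sqrt\delta+o(1))\cE$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:scalar}]
In case (a), $\osc T=0$. Hence $\cS_m-\cQ_m=o(\cE_m(T))$, which is $o(\cS_m)$ by Theorem \ref{thm:bounds}.

For (b), take constant $\gamma$, $F=0$, and the slab profile (\ref{slab}), with $\underline T<T_0<\overline T$ fixed. Put $d=T^+-T^-$. The one-dimensional heat kernel has squared $L^2$ norm $(8\pi t)^{-1/2}$, and $\omega/\sqrt\ell$ is bounded. Dominated convergence therefore gives
\[
\eps\cQ_m\to\alpha_n\,p\,d^2\left((T^+)^{-5/2}+(T^-)^{-5/2}\right).
\]
On the other hand, $\eps\cS_m\to2p\,h\,d^2/(T^+T^-)$ and $\eps\cE_m(T)\to d^2$. Apply Proposition \ref{prop:linear} and let $T^\pm\to T_0$. \qed
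\end{proof}

\section{Conclusion}

Up to constants and a bounded contribution from the force, the steady-state entropy production of a light Brownian particle is the Dirichlet energy of the temperature resolved at the mean free path. The finite anomaly of \cite{CBEA,Birrell} and the $m^{-1/2}$ heat leak of \cite{DA,HS,BK} are two cases of this law. The first occurs exactly for $T\in H^1$. The second, for $T\in BV$, is carried by the jump set and is governed by the conductance (\ref{h_def}). A two-bath B\"uttiker-Landauer motor delivers its overdamped power in the limit, but its efficiency is $O(\sqrt m)$.

Our results concern mean values in the steady state, with a smooth drag matrix. We have not treated fluctuations of the surface term, or a drag that jumps together with the temperature.

\appendix

\section{Material from \cite{GIMV,GM}}\label{app:regularity}

In the variable $x=q/\eps$, \req{kramers} and \req{cell} both have the form
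\begin{align}\label{general}
\mathcal Kg\equiv\nabla_z\cdot\left(\mathsf a(x)\nabla_zg+(\Gamma(x)z-\mathsf e(x))g\right)-z\cdot\nabla_xg=0.
\end{align}
The coefficients $\mathsf a,\Gamma,\mathsf e$ are bounded and measurable, and $\mathsf a$ is symmetric and uniformly positive. We use three properties of solutions on $\R^{2n}$. Their constants depend only on $n$ and these bounds.
\begin{enumerate}[(R1)]
\item Solutions are continuous, and
\[
|g(x_0,z_0)|\leq C\langle z_0\rangle^{4n}\int_{|x-x_0|<2,\ |z-z_0|<1}|g|\,dx\,dz.
\]
On each compact set, a H\"older norm of $g$ and the $L^2$ norm of $\nabla_zg$ are bounded in terms of the supremum of $|g|$ over a neighborhood.
\item A non-negative solution is either positive everywhere or identically zero.
\item For $\Phi$ of class $C^2$,
\begin{align}\label{chain}
\mathcal K\Phi(g)=\Phi''(g)\nabla_zg\cdot\mathsf a\nabla_zg+(\Tr\Gamma)\left(\Phi(g)-g\Phi'(g)\right).
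\end{align}
Approximating the positive and negative parts by convex $\Phi$ shows that $\mathcal Kg_+$ and $\mathcal Kg_-$ are non-negative measures.
\end{enumerate}

Property (R3) is the chain rule for weak solutions used in \cite{GIMV,GM}. The other two come from the results of those papers for the equation
\[
\partial_tu+z\cdot\nabla_xu=\nabla_z\cdot(\mathsf a\nabla_zu)+\mathsf b\cdot\nabla_zu
\]
with bounded measurable coefficients in a unit cylinder. In the numbering of \cite{GM}, these results are the energy estimate (Proposition 9), the interior $L^1$-$L^\infty$ bound (Proposition 12), the H\"older estimate (Theorem 7) and Harnack's inequality (Theorem 5).

To apply them, consider $g(x_0+r^3x+r^2tz_0,z_0+rz)$ with $r\leq\langle z_0\rangle^{-1}$. This function solves such an equation with uniformly bounded coefficients, apart from a zeroth-order term with bounded coefficient $\mathsf c=r^2\Tr\Gamma$. That term is removed by adding a pair of variables $(x',z')$, multiplying the solution by $e^{z'}$, and giving $z'$ unit diffusion and drift coefficient $\mathsf c-1$. Taking $r=\langle z_0\rangle^{-1}$ gives (R1).

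Property (R2) is the strong maximum principle; compare \cite{AEP}. If $g\geq0$ vanishes at $(x_0,z_0)$, Harnack's inequality shows that $g(x_0-c_1r^2z_0,z)=0$ whenever $|z-z_0|\leq c_2r$ and $r\leq\langle z_0\rangle^{-1}$. Iterating with $r\to0$, we can change the velocity arbitrarily while moving $x$ by $O(r)$. We can also keep the velocity fixed and move any distance against it. The zero set is closed, so it is all of $\R^{2n}$.

By (R1), a locally bounded sequence of solutions has a locally uniformly convergent subsequence. The coefficients do not depend on $z$, so both $z$-derivatives can be placed on the test function. Hence \emph{the limit solves the equation whose coefficients are the weak-$*$ limits}. We use this repeatedly.

\begin{lemma}\label{lem:exist}
For each $m>0$ there is a unique steady state, and it is continuous and positive.
\end{lemma}
\begin{proof}
For smooth $T$ and $F$, the Lyapunov functions $\jz^k$ give an invariant probability measure, with moment bounds that depend only on $m$ and the constants in Assumption \ref{assump}. It has a smooth density by H\"ormander's theorem. In general, mollify $T$ and $F$ and pass to the limit using (R1). Positivity follows from (R2).

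Let $g$ be the difference of two steady states. Testing with cutoffs that tend to $1$ shows that the non-negative measures $\mathcal Kg_\pm$ have zero mass on $\TT\times\R^n$. Thus $g_+$ and $g_-$ are solutions, and by (R2) one of them vanishes. Since $\int g=0$, we get $g=0$. \qed
\end{proof}

\section{Mass-Uniform Bounds on the Steady State}\label{app:bounds}

Write $\mathcal L=L+\eps z\cdot\nabla_q+\eps F\cdot\nabla_z$. Then $\int f_m\mathcal L\phi=0$ for every smooth $\phi$ whose derivatives up to second order grow polynomially in $z$.

\begin{lemma}\label{lem:moments}
For $\eps\leq r\leq1$ and every $k$,
\[
\Pi_r*\int\jz^kf_m\,dz\leq C_k\,\Pi_r*\rho_m.
\]
\end{lemma}
\begin{proof}
We may assume $\lambda k\geq n+3$. Fix $q_0$ and put $s=|q-q_0|/r$. We use a weight whose spatial width grows with the speed,
\[
\phi=\jz^{k+n+1}\left(\jz^2+s^2\right)^{-(n+1)/2}\geq\jz^k(1+s^2)^{-(n+1)/2}.
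\]
It satisfies $\eps|z\cdot\nabla_q\phi|\leq(n+1)\phi$ and $|\nabla_z^2\phi|\leq C_k\phi/\jz^2$. Also $\nabla_z\phi=\sigma\phi z/\jz^2$, where $k\leq\sigma\leq k+n+1$. Hence
\[
\mathcal L\phi\leq\left(-\lambda k+n+1+C_k/\jz\right)\phi\leq-\phi+C_k(1+s^2)^{-(n+1)/2}.
\]
Sum over the translates $q_0+\mathbb Z^n$ and integrate against $f_m$. \qed
\end{proof}

Define an auxiliary pressure $\tilde p_m$ by
\begin{align}\label{ptilde}
\nabla\cdot\left(\tilde\gamma^{-1}(\nabla\tilde p_m-F\rho_m)\right)=0,\qquad\int_\TT\tilde p_m\,dq=\int_\TT p_m\,dq.
\end{align}

\begin{lemma}\label{lem:upper}
For $m\leq m_0$ we have $f_m\leq C_k\jz^{-k}$ for every $k$. The functions $\tilde p_m$ are uniformly bounded in $H^1\cap C^{1/2}$, and
\begin{align}\label{pressure}
|\Pi_r*(p_m-\tilde p_m)|\leq C\eps/r\qquad(\eps\leq r\leq1).
\end{align}
\end{lemma}
\begin{proof}
Fix $q_0$ and let $d$ denote the distance to $q_0$ on $\TT$. Let $\psi$ be the periodization of $\Pi_r(\cdot-q_0)$. It is comparable to $r(r+d)^{-n-1}$, and $|\nabla^l\psi|\leq C_l(r+d)^{-n-l}$. Solve
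\[
\nabla\cdot e=\psi-1,\qquad e=\tilde\gamma^{-T}\nabla u.
\]
The gradient bound for the Green function of a smooth elliptic operator gives
\begin{align}\label{green}
|\nabla u(q)|\leq C\int_\TT\operatorname{dist}(q,q')^{1-n}\psi(q')\,dq'\leq C(r+d)^{1-n}.
\end{align}
Schauder estimates on balls of radius $(r+d)/2$ then give $|\nabla^lu|\leq C(r+d)^{2-n-l}\leq C\psi/r$ for $l=1,2,3$.

Let $S(q)$ be the symmetric solution of the Lyapunov equation
\[
\tilde\gamma^TS+S\tilde\gamma=\tfrac12\left(\nabla e+(\nabla e)^T\right).
\]
Then $2\Tr(\gamma S)=\nabla\cdot e$ and $|S|+|\nabla S|\leq C\psi/r$. A direct computation gives
\begin{align*}
\eps^{-2}\mathcal L\left(u+\eps\,e\cdot z+\eps^2z\cdot Sz\right)={}&T\nabla\cdot e+F\cdot e\\
&+\eps\left(z\cdot\nabla_q(z\cdot Sz)+2F\cdot Sz\right).
\end{align*}
This test function does not involve $T$, which is why no regularity of $T$ is needed. By \req{ptilde},
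\begin{align}\label{force_term}
\int\rho_mF\cdot e\,dq=-\int\tilde p_m\nabla\cdot e\,dq=\int p_m\,dq-\Pi_r*\tilde p_m(q_0).
\end{align}
Integrating the previous identity against $f_m$ and using Lemma \ref{lem:moments}, we obtain
\begin{align}\label{pressure_rel}
|\Pi_r*(p_m-\tilde p_m)(q_0)|\leq C\frac\eps r\,\Pi_r*\rho_m(q_0).
\end{align}

Let $N=\sup\Pi_r*\rho_m$, which is finite. Since $\Pi_r*\rho_m$ has integral one, the first inequality in \req{green} shows that, for any $0<\delta<1$,
\[
\left|\int\rho_mF\cdot e\,dq\right|\leq C\int_\TT d^{1-n}\,\Pi_r*\rho_m\,dq\leq C\left(\delta N+\delta^{1-n}\right).
\]
Together with \req{force_term} and \req{pressure_rel}, this gives
\[
\underline TN\leq\overline T+C\delta^{1-n}+C(\delta+\eps/r)N.
\]
Fix $\delta$ small, and take $r=R\eps$ with $R$ large and fixed. For $m\leq R^{-2}$ we get $N\leq C$. Since $\Pi_\eps\leq R^n\Pi_{R\eps}$, Lemma \ref{lem:moments} yields
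\[
\int_{|x|<2}\int\jz^kf_m(q_0+\eps x,z)\,dz\,dx\leq C_k
\]
for all $q_0$ and $k$. Now (R1) gives $f_m\leq C_k\jz^{-k}$, and in particular $\rho_m\leq C$. The remaining claims follow from \req{pressure_rel} and the $W^{1,s}$ estimates, $s<\infty$, for \req{ptilde}. \qed
\end{proof}

\begin{lemma}\label{lem:limit}
After decreasing $m_0$, we have $\tilde p_m\geq c$ for $m\leq m_0$. For fixed $T$ and $F$, \req{p_eq} has a unique positive solution $p\in H^1\cap C(\TT)$, $\tilde p_m\to p$ uniformly, and $\rho_m\to\beta p$ weak-$*$.
\end{lemma}
\begin{proof}
Consider a sequence $m\to0$, along which $T$ and $F$ may vary. Pass to a subsequence along which $\tilde p_m\to p$ uniformly and weakly in $H^1$, while $\rho_m\to\rho$ and $F\rho_m\to X$ weak-$*$. By \req{pressure}, $p_m\to p$ weak-$*$. Hence $p\geq\underline T\rho\geq0$, $\int p\geq\underline T$, and $|X|\leq(\overline F/\underline T)p$.

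So $p$ is a non-negative solution of $\nabla\cdot(\tilde\gamma^{-1}(\nabla p-\mathsf bp))=0$ for some $\mathsf b$ with $|\mathsf b|\leq\overline F/\underline T$. The elliptic Harnack inequality \cite[Theorem 8.20]{GT} gives $p\geq2c$, with $c$ independent of the sequence. This proves the first claim.

If $T$ and $F$ are fixed then $\rho=\beta p$ and $X=F\rho$, so $p$ solves \req{p_eq}. If $p'$ is another positive continuous solution, then $p-p'\min(p/p')$ is a non-negative solution of the differential equation with a zero. It vanishes by Harnack's inequality, and the normalization gives $p=p'$. Hence the whole family converges. \qed
\end{proof}

\section{The Cell Problem}\label{app:cell}

For a function $g$ such that $\jz^kg$ is bounded for all $k$, define the bounded function
\[
\mathsf Pg(y)=\int(\tau g)(y-\Gamma^{-1}z,z)\,dz.
\]
Let $\mathcal K$ be the operator (\ref{general}) for \req{cell}. Let $\mathcal D=(\Gamma^{-1}\Gamma_s\Gamma^{-T}):\nabla^2$, a constant-coefficient elliptic operator. For $u\in C_c^\infty(\R^n)$,
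\[
\mathcal K^*\left[u(x+\Gamma^{-1}z)\right]=\tau(x)\,(\mathcal Du)(x+\Gamma^{-1}z).
\]
Suppose that $\mathcal Kg$ is a non-negative measure and $u\geq0$. Inserting a cutoff in $z$ and letting it increase to $1$, we find
\begin{align}\label{harmonic}
\int\mathsf Pg\;\mathcal Du\,dy=\int u(x+\Gamma^{-1}z)\,d(\mathcal Kg).
\end{align}
In particular, if $g$ is an admissible solution then $\mathsf Pg$ is bounded and $\mathcal D$-harmonic, and hence constant. Since $\|\Pi_R(\cdot+y)-\Pi_R\|_{L^1}\leq C|y|/R$, this constant is
\begin{align}\label{P_limit}
\mathsf Pg=\lim_{R\to\infty}\int\Pi_R(x)\tau(x)g(x,z)\,dx\,dz.
\end{align}

\begin{lemma}[Liouville theorem]\label{lem:liouville}
An admissible solution of \req{cell} with $\mathsf Pg=0$ vanishes identically.
\end{lemma}
\begin{proof}
Fix a non-negative $u\in C_c^\infty(\R^n)$ with integral one, and let
\[
s=u*\mathsf Pg_+=u*\mathsf Pg_-.
\]
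Choose $y_l$ with $s(y_l)\to\sup s$. Along a subsequence, $\tau(y_l+\cdot)\to\tau'$ weak-$*$ and $g(y_l+\cdot,\cdot)\to g'$ locally uniformly. The limit $g'$ is an admissible solution for the temperature $\tau'$. Let $\mathsf P'$ and $\mathcal K'$ be the corresponding operators. Then $s(y_l+\cdot)$ converges pointwise to
\[
s'=u*\mathsf P'g'_+=u*\mathsf P'g'_-,
\]
and $s'\leq s'(0)=\sup s$.

By (R3) and \req{harmonic}, $\mathcal Ds'\geq0$. Since $s'$ attains its maximum, it is constant. Applying \req{harmonic} to the test functions $u(y-\cdot)$, for all $y$, now gives $\mathcal K'g'_+=\mathcal K'g'_-=0$.

Thus $g'_+$ and $g'_-$ are non-negative solutions. They cannot both be positive, so by (R2) one of them vanishes identically. Hence $\sup s=s'(0)=0$. This forces $g_+=g_-=0$. \qed
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $m_l\to0$, with data $T_l,F_l$ satisfying Assumption \ref{assump}. Suppose that $q_l\to q$, that $\tilde p_{m_l}(q_l)\to p_*$, and that $T_l(q_l+\eps_l\,\cdot)\to\tau$ weak-$*$. Then $f_{m_l}(q_l+\eps_lx,z)$ converges locally uniformly to the unique admissible solution $g$ of \req{cell}, with $\Gamma=\tilde\gamma(q)$, that has $\mathsf Pg=p_*$. This solution is positive.
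\end{lemma}
\begin{proof}
By Lemma \ref{lem:upper} and (R1), the sequence is precompact, and each limit $g$ is a non-negative admissible solution. For fixed $R\geq1$, \req{pressure} and the equicontinuity of the $\tilde p_m$ give
\[
\int\Pi_R\,\tau g\,dx\,dz=\lim_l\Pi_{R\eps_l}*p_{m_l}(q_l)=p_*+O(1/R).
\]
So $\mathsf Pg=p_*$ by \req{P_limit}, and this determines $g$ by Lemma \ref{lem:liouville}. Lemma \ref{lem:limit} gives $p_*\geq c$, so $g>0$ by (R2). \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:structure}]
(b) By Lemma \ref{lem:liouville}, the space has dimension at most one. For existence, take $\tilde\gamma\equiv\Gamma$, $F=0$, and $T_l(q)=\tau(q/\eps_l)$ on the unit cube centered at the origin. Apply Lemma \ref{lem:blowup} with $q_l=0$ along a subsequence, and divide the limit by $p_*$.

(c) This follows from Lemmas \ref{lem:limit} and \ref{lem:blowup}.

(a) Only the lower bound on $\rho_m$ remains. If it failed for every $m_0$, there would be data with $m_l\to0$ and $\rho_{m_l}(q_l)\to0$. Along a subsequence, Lemma \ref{lem:blowup} gives $\rho_{m_l}(q_l)\to\int g(0,z)\,dz>0$, a contradiction. \qed
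\end{proof}

\section{The Linearized Cell Problem}\label{app:linear}

Let $L_0=\Delta_z-z\cdot\nabla_z$ and $w=\frac12(|z|^2-n-2)$.

\begin{lemma}\label{lem:resolvent}
For each $\xi\in\R^n\setminus\{0\}$ there is a smooth solution of $(i\xi\cdot z-L_0)\chi_\xi=w\,\xi\cdot z$ with
\[
|\nabla^d\chi_\xi|\leq C\min(|\xi|,1)\jz^3\qquad(d=0,1,2).
\]
It satisfies $E_1[\chi_\xi\,\xi\cdot z]=0$ and
\[
E_1[\chi_\xi\,w\,\xi\cdot z]=\Psi(\xi)\equiv|\xi|^2\int_0^1\omega(u)e^{-|\xi|^2\ell(u)}du\leq n\min(|\xi|^2,1).
\]
\end{lemma}
\begin{proof}
Let $z_t$ be the process generated by $L_0$, and let $x_t=\int_0^tz_s\,ds$. The semigroup generated by $L_0-i\xi\cdot z$ is
\[
U_tg(z)=E\left[g(z_t)e^{-i\xi\cdot x_t}\,\middle|\,z_0=z\right].
\]
Write $k=|\xi|$, $y=e^{-t}$ and $u=1-y$, so that $\ell=\ell(u)=t-u$. Given $z_0=z$, the pair $(z_t,x_t)$ is Gaussian with mean $(yz,uz)$. In each coordinate the variances are $1-y^2$ and $v=2\ell-u^2$, and the covariance is $u^2$. Since $dv/dt=2u^2$, we have $v\geq c\min(t^3,t)$.

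Let $P$ be a homogeneous polynomial of degree $l\in\{2,3\}$, with coefficients of size $|P|$. Its Wick ordering is $P^\circ(z)=E[P(z+iZ)]$, where $Z$ is standard Gaussian. Gaussian integration gives
\[
U_tP^\circ(z)=e^{-iu\xi\cdot z-k^2v/2}\,E\left[P\left(y(z+iZ)-iu^2\xi\right)\right].
\]
Hence, for $d\leq2$,
\[
|\nabla^dU_tP^\circ|\leq C|P|\jz^3\,(1+uk)^2(y+u^2k)^l\,e^{-k^2v/2}.
\]
The time integral of the last three factors is bounded uniformly in $k>0$. For $k\leq1$ it is at most $C(1+k^{l-2})$. For $k\geq1$, the range $t\leq1$ contributes at most $C\int_0^1(1+k^2t^2)e^{-ck^2t^3}dt\leq C$, and the range $t\geq1$ contributes at most $Ck^5e^{-ck^2}$.

Now $w\,\xi\cdot z$ is the Wick ordering of $\frac12|z|^2\xi\cdot z$. So $\chi_\xi=\int_0^\infty U_t(w\,\xi\cdot z)\,dt$ solves the equation and obeys the bound $Ck\jz^3$. Since $(i\xi\cdot z-L_0)w=iw\,\xi\cdot z+|z|^2-n$ and $U_tw\to0$, we also have
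\begin{align}\label{chi_alt}
\chi_\xi=-iw+i\int_0^\infty U_t(|z|^2-n)\,dt.
\end{align}
This gives the bound $C\jz^3$. Averaging the equation for $\chi_\xi$ against $M_1$ gives $E_1[\chi_\xi\,\xi\cdot z]=0$.

For the stationary process,
\[
E\left[e^{b\cdot z_0-|b|^2/2}\,e^{b'\cdot z_t-|b'|^2/2}\,e^{-i\xi\cdot x_t}\right]=e^{y\,b\cdot b'-iu\xi\cdot(b+b')-k^2\ell}.
\]
Apply $\frac12(\xi\cdot\nabla_b)\Delta_b\Delta_{b'}$ at $b=b'=0$ and use \req{chi_alt}, in which $w$ is even. The result is
\[
E_1[\chi_\xi\,w\,\xi\cdot z]=k^2\int_0^\infty\left((n+2)y^2u-3k^2yu^3+\tfrac12k^4u^5\right)e^{-k^2\ell}dt.
\]
Since $d\ell/dt=u$, integration by parts replaces $k^2u\,\phi$ by $d\phi/dt$ whenever $\phi(0)=0$. Use this first with $\phi=\frac12k^2u^4$ and then with $\phi=-yu^2$. The bracket becomes $ny^2u+yu^2$, and the substitution $du=y\,dt$ gives $\Psi(\xi)$. The final inequality follows from $\omega\leq nu$ and $\ell\geq u^2/2$. \qed
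\end{proof}

\begin{thebibliography}{99}

\bibitem{Nelson} E. Nelson, \emph{Dynamical Theories of Brownian Motion}, Princeton University Press (1967).

\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe, J. Wehr, The Smoluchowski-Kramers limit of stochastic differential equations with arbitrary state-dependent friction, Commun. Math. Phys. 336, 1259 (2015).

\bibitem{CBEA} A. Celani, S. Bo, R. Eichhorn, E. Aurell, Anomalous thermodynamics at the microscale, Phys. Rev. Lett. 109, 260603 (2012).

\bibitem{MEA} R. Marino, R. Eichhorn, E. Aurell, Entropy production of a Brownian ellipsoid in the overdamped limit, Phys. Rev. E 93, 012132 (2016).

\bibitem{Birrell} J. Birrell, Entropy anomaly in Langevin-Kramers dynamics with a temperature gradient, matrix drag, and magnetic field, J. Stat. Phys. 173, 1549 (2018).

\bibitem{XZ} L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692 (2026).

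\bibitem{Buttiker} M. B\"uttiker, Transport as a consequence of state-dependent diffusion, Z. Phys. B 68, 161 (1987).

\bibitem{Landauer} R. Landauer, Motion out of noisy states, J. Stat. Phys. 53, 233 (1988).

\bibitem{MS} M. Matsuo, S. Sasa, Stochastic energetics of non-uniform temperature systems, Physica A 276, 188 (2000).

\bibitem{DA} I. Der\'enyi, R. D. Astumian, Efficiency of Brownian heat engines, Phys. Rev. E 59, R6219 (1999).

\bibitem{HS} T. Hondou, K. Sekimoto, Unattainability of Carnot efficiency in the Brownian heat engine, Phys. Rev. E 62, 6021 (2000); arXiv:cond-mat/0008176.

\bibitem{BK} R. Benjamin, R. Kawai, Inertial effects in B\"uttiker-Landauer motor and refrigerator at the overdamped limit, Phys. Rev. E 77, 051132 (2008); arXiv:0803.4220.

\bibitem{LS} J. L. Lebowitz, H. Spohn, A Gallavotti-Cohen-type symmetry in the large deviation functional for stochastic dynamics, J. Stat. Phys. 95, 333 (1999).

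\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19, 253 (2019).

\bibitem{GM} J. Guerand, C. Mouhot, Quantitative De Giorgi methods in kinetic theory, J. \'Ec. polytech. Math. 9, 1159 (2022). Numbering refers to arXiv:2103.09646.

\bibitem{PS} G. A. Pavliotis, A. M. Stuart, \emph{Multiscale Methods: Averaging and Homogenization}, Springer (2008).

\bibitem{AL} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, Commun. Pure Appl. Math. 40, 803 (1987).

\bibitem{MW} T. W. Marshall, E. J. Watson, A drop of ink falls from my pen\ldots\ it comes to earth, I know not when, J. Phys. A 18, 3531 (1985).

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 439 (2001).

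\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press (2000).

\bibitem{AEP} F. Anceschi, M. Eleuteri, S. Polidoro, A geometric statement of the Harnack inequality for a degenerate Kolmogorov equation with rough coefficients, arXiv:1801.03847 (2018).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).

\end{thebibliography}

\end{document}
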